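\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\MI}{\mathbf I}
\newcommand{\step}[1]{\medskip\noindent{\em Step #1.}\ }
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\done}{\hfill$\spadesuit$\medskip}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{On a problem of Li, Li and Wu: Diophantine approximation\\ and Cantor sets in two bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a missing digit set in base $b$, and let $W_t(\psi)$ be the set of numbers that are $\psi$-approximable by fractions with denominator $t^n$. For $b=t=3$, Levesley, Salp and Velani proved a zero-full law for the Hausdorff measure of $W_t(\psi)\cap K$. We extend this law to multiplicatively independent bases with the same prime factors, and we find the dimension of the intersection when every prime factor of $t$ divides $b$. The results hold for an explicit range of $\psi$, under a branching condition on the digits. The condition is satisfied whenever just one digit is missing. In that case the dimension has a phase transition, and for many pairs $(b,t)$ every $\psi$ is covered.
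\end{abstract}

\section{Introduction}

\subsection{A problem of Li, Li and Wu}

Fix an integer $b\ge3$ and a proper subset $D$ of $\{0,\dots,b-1\}$ with $\#D\ge2$. Let $K$ consist of the numbers $\sum_{i\ge1}x_ib^{-i}$ with all $x_i\in D$. Its Hausdorff dimension is $\gamma:=\log_b\#D$, and we write $\mu$ for its natural probability measure. For an integer $t\ge2$ and a positive function $\psi$, put
$$
W_t(\psi):=\{x\in[0,1]:\ |x-a/t^n|<\psi(n)\text{ for infinitely many }(a,n)\in\Z\times\mathbb N\}.
$$
When $\psi(n)=t^{-\tau n}$ we write $W_t(\tau)$.

Prompted by a question of Mahler \cite{Mah}, Levesley, Salp and Velani \cite{LSV} treated the middle third Cantor set with $t=3$. They showed that $\cH^f(W_3(\psi)\cap K)$ is zero or full according as $\sum f(\psi(n))3^{\gamma n}$ converges or diverges. Li, Li and Wu \cite{LLW} extended this, for $f(r)=r^s$, to multiplicatively dependent $b$ and $t$, and then turned to bases that only share their prime factors. For a prime $p\mid b$ let
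$$
\alpha_p:=v_p(t)/v_p(b),\qquad \alpha_-:=\min_p\alpha_p,\qquad \alpha_+:=\max_p\alpha_p .
$$
If $D$ contains $0$ or $b-1$, they proved that the measure is zero when $\sum\psi(n)^sb^{\gamma\alpha_+n}$ converges and full when $\sum\psi(n)^sb^{\gamma\alpha_-n}$ diverges. For independent bases $\alpha_-<\alpha_+$, and even the dimension is left undetermined.

\medskip
\noindent{\bf Problem.} {\em Find the size of $W_t(\psi)\cap K$ when $b$ and $t$ are multiplicatively independent and have the same prime factors.}
\medskip

It was conjectured in \cite{LLW} that the dimension is $\dim W_t(\psi)\cdot\dim K$. Li, Velani and Wang \cite{LVW} proved that this product is an upper bound, but that it need not be attained. They showed that the series with $\alpha_-$ is decisive if $\psi(n)\le b^{-\lceil\alpha_+n\rceil-1}$ and $D$ avoids a certain list of digits. Avoiding those digits leaves the underlying congruences with only trivial solutions. For other digit sets they left the counting problem open.

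We solve that counting problem for a large class of digit sets. Here is a sample of what follows. If $b=6$, $t=12$ and $D$ is any set of five digits, then
\begin{equation}\label{ex}
\dim(W_{12}(\tau)\cap K)=\max\Big\{\frac1\tau+\frac{\log5}{\log 6}-1,\ \frac{\log(25/3)}{\tau\log12}\Big\}\qquad\text{for all }\tau\ge1,
\end{equation}
and a zero-full law holds for every $\psi$, monotonic or not.

\medskip\noindent{\em Remarks:}
\begin{enumerate}[(i)]
\item Bugeaud and Durand \cite{BD} conjectured a formula with two regimes, like \eqref{ex}, for approximation by all rationals on the middle third Cantor set. He and Liao \cite{HL} have proved it for exponents near the Dirichlet exponent.
\item For coprime bases, with $b$ prime and $t^n\psi(n)$ monotonic, Chow and Yu \cite{CY} have established a zero-one law for $\mu$. Our results concern sets of smaller dimension, and bases that are not coprime.
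\item The new cases all have $b$ divisible by two different primes. What remains open is set out in \S\ref{open}.
\end{enumerate}

\section{The set $W_t(\psi)$ and our approach}

From now on, {\em every prime factor of $t$ divides $b$}. Put
$$
\theta:=\log_bt\in[\alpha_-,\alpha_+],\qquad \lambda:=\liminf_{n\to\infty}\frac{-\log_b\psi(n)}n .
$$
We shall read the base $b$ expansion of $a/t^n$ backwards. The digit in place $xn$ is then prescribed modulo
$$
u(x):=\prod_{p\mid b,\ \alpha_p\le x}p^{v_p(b)}
$$
by the later digits, so one expects $\#D/u(x)$ choices for it. Accordingly, let
$$
g(x):=\int_0^x\log_b\frac b{u(\xi)}\,d\xi,\qquad
h(x):=\int_0^x\max\Big\{0,\log_b\frac{\#D}{u(\xi)}\Big\}\,d\xi,\qquad F:=h+\theta-g .
$$
The functions $g$ and $h$ are concave, and $\gcd(t^n,b^i)=b^{ng(i/n)}$. Let $\beta$ be the least $x\ge0$ with $u(x)\ge\#D$. Put $\kappa:=h(\beta)$ and $s(\lambda):=F(\lambda)/\lambda$, with $s(\infty):=0$. Then
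$$
s(\lambda)=\gamma-1+\theta/\lambda\quad(\lambda\le\beta),\qquad\quad s(\lambda)=\kappa/\lambda\quad(\lambda\ge\alpha_+).
$$
Comparing integrands shows that $\kappa\le\gamma\theta$, with strict inequality if $\alpha_-<\alpha_+$.

Let $u$ be a {\em unitary} divisor of $b$, meaning that $\gcd(u,b/u)=1$. Let $R_u$ be the ring of rationals with denominator coprime to $u$; congruences are taken in this ring. Let $D^{(k)}$ be the set of integers $\sum_{j<k}d_jb^j$ with all $d_j\in D$. If $y\in R_u$, $w\in D^{(k)}$ and $y+w\equiv0\pmod{u^k}$, we call
$$
(y+w)/b^k\in R_u
$$
a {\em descendant} of $y$ of generation $k$, or a {\em child} if $k=1$. A {\em branching set modulo $u$} is a non-empty union $U\subset R_u$ of classes modulo some $u^l$ such that, for some $k$, every $y\in U$ has at least two descendants of generation $k$ in $U$. This is an arithmetic version of the recurrent compact sets of Moreira and Yoccoz \cite{MY}.

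Put $u_*:=\prod_{\alpha_p<\beta}p^{v_p(b)}$. Our condition on the digits is the following.
\begin{itemize}
\item[(B)] There is a branching set $U$ modulo $u_*$ such that either $0\in D$ and $0\in U$, or $b-1\in D$ and $1\in U$.
\end{itemize}
For example, (B) holds with $U=R_{u_*}$ if $D$ contains $0$ or $b-1$ and has at least two digits in each class modulo $u_*$.

Finally, call $\lambda\in(\theta,\infty]$ {\em admissible} if $\lambda\ge\alpha_+$, or if $\lambda<\beta$ and
\begin{equation}\label{adm}
g\big((2-\gamma)\lambda-\theta\big)>(1-\gamma)\lambda .
\end{equation}

\subsection{The general metric theory for $W_t(\psi)\cap K$}

\begin{theorem}\label{t1}
Suppose that $b$ and $t$ have the same prime factors, that {\rm(B)} holds and that $\lambda$ is admissible. Let $f$ be a dimension function such that $r^{-\gamma}f(r)$ is monotonic and $\log f(r)/\log r\to s\in(0,\gamma)$ as $r\to0$. With $f(0):=0$, put
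$$
\Sigma:=\sum_{n=1}^\infty\ \sum_{x\in t^{-n}\Z}f\Big(\mu\big(B(x,\psi(n))\big)^{1/\gamma}\Big).
$$
Then
$$
\cH^f(W_t(\psi)\cap K)=\begin{cases}0&\text{if }\ \Sigma<\infty,\\ \cH^f(K)=\infty&\text{if }\ \Sigma=\infty.\end{cases}
$$
If every exponent greater than $\theta$ is admissible, this holds for every $\psi$.
\end{theorem}

The series is simpler when $\psi(n)\le b^{-\lceil\alpha_+n\rceil-1}$. Each centre $x$ has at most $\lceil\alpha_+n\rceil$ digits, and in any point of its ball the next digit is $0$ or $b-1$. So a ball meets $K$ only if its centre lies in $K$, and
$$
\Sigma\asymp\sum_n\#(K\cap t^{-n}\Z)\,f(\psi(n)).
$$
For the middle third set and $t=3$ this is the series of \cite{LSV}. The next theorem locates the critical exponent. It allows $b$ to have prime factors that do not divide $t$.

\begin{theorem}\label{t2}
For every digit set $D$ and every $\lambda\ge\theta$,
$$
\#(K\cap t^{-n}\Z)\le b^{\kappa n+o(n)}\qquad\text{and}\qquad\dim(W_t(\psi)\cap K)\le s(\lambda).
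$$
If {\rm(B)} holds, the first bound is an equality, and so is the second for admissible $\lambda$.
\end{theorem}

Thus, for independent bases and $\alpha_+\le\lambda<\infty$, the product formula fails for {\em every} digit set. If $\#D\le u(\alpha_-)$, then $\beta=\alpha_-$ and $u_*=1$. This gives the formula of \cite{LVW} for small digit sets, with no digits forbidden.

\begin{corollary}
If $\#D\le u(\alpha_-)$ and $D$ contains $0$ or $b-1$, then $\dim(W_t(\psi)\cap K)=\gamma\alpha_-/\lambda$ for every admissible $\lambda\ge\alpha_+$.
\end{corollary}

\section{Sets with one missing digit}\label{one}

\begin{corollary}\label{c2}
Let $\#D=b-1$, and let $b$ and $t$ be multiplicatively independent. Then {\rm(B)} holds, and there is a $\tau_0\in[1,\alpha_+/\theta)$ such that
$$
\dim(W_t(\tau)\cap K)=\max\Big\{\frac1\tau+\gamma-1,\ \frac{1-(1-\gamma)\alpha_+/\theta}\tau\Big\}\qquad(\tau\ge\tau_0).
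$$
If $b^{\alpha_-}\ge t^{1-\gamma}$, one can take $\tau_0=1$, and Theorem \ref{t1} holds for every $\psi$.
\end{corollary}

\pf Here $\beta=\alpha_+$ and $1<u:=u_*<b$. If $b\ge3u$, each class modulo $u$ contains two digits of $D$, so (B) holds.

Otherwise $b=2u$ with $u$ odd. Let $d^*\in D$ be congruent modulo $u$ to the missing digit, and put
$$
y^*:=d^*/(b-1),\qquad U:=\{y\in R_u:\ y\not\equiv y^*\ (\mathrm{mod}\ u^3)\}.
$$
If $y\equiv y^*\pmod u$, its only child is $y^*+(y-y^*)/b$. Any other $y$ has two children, which differ by $1/2$. Hence each point of $U$ has a child in $U$, and leads in at most two steps to a point $y\not\equiv y^*\pmod u$.

Suppose that one child of this $y$ is outside $U$. Then the other is $z\equiv y^*\pm\frac12\pmod{u^3}$, and $z$ has two children. If one of these, $(z+d)/b$, were outside $U$, then $u^3$ would divide $2(d-d^*)\pm1$. But this is an odd integer of absolute value less than $4u$. So $U$ is a branching set, with $k=4$. If $u\nmid d^*$ then $0\in D$ and $0\in U$. If $u\mid d^*$ then $b-1\in D$ and $1\in U$. This proves (B).

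Let $\phi(\lambda)$ be the left side of \eqref{adm} minus the right side. It is concave. With $s=s(\alpha_+)\in(0,1)$, concavity of $g$ gives
$$
\phi(\alpha_+)=g((1-s)\alpha_+)-\theta+s\alpha_+\ge s(\alpha_+-\theta)>0 .
$$
Also $\phi(\theta)\le0$, with equality if $(1-\gamma)\theta\le\alpha_-$. So the admissible exponents form an interval $(\tau_0\theta,\infty]$, with $\tau_0$ as claimed. Theorem \ref{t2} gives the formula for $\tau>\tau_0$. At $\tau_0$ the lower bound follows by monotonicity in $\tau$.
\done

\section{Preliminaries}

\subsection{Hausdorff measures and a transference lemma}

A {\em cylinder} of level $j$ is a set $I=(w+K)/b^j$ with $w\in D^{(j)}$. We write $|I|:=b^{-j}$, so that $\mu(I)=|I|^\gamma$, and we let $\mu_I$ be the normalised restriction of $\mu$ to $I$. Put
$$
A_n:=\{x\in K:\mathrm{dist}(x,t^{-n}\Z)<\psi(n)\},\qquad\text{so that}\qquad W_t(\psi)\cap K=\limsup A_n .
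$$
The following lemma is a form of the Cantor construction behind the Mass Transference Principle \cite{BV}.

\begin{lemma}\label{trans}
Let $f$ be a dimension function such that $r^{-\gamma}f(r)$ increases to $\infty$ as $r\to0$. Suppose there is a constant $C$ with the following property. For each $\Theta>0$ and all large $L$, there is a finite positive combination $\sigma$ of measures $\mu_I$, with $I\subset\bigcup_{n\ge L}A_n$, such that
$$
\sigma(J)=\Theta\mu(J)\ \text{ for cylinders of level}\le L,\qquad \sigma(J)\le Cf(|J|)\ \text{ for cylinders of level}\ge L .
$$
Then $\cH^f(\limsup A_n)=\infty$.
\end{lemma}

\pf Start with $\nu_0=\Theta\mu$. Given $\nu_k$, write it as $\sum\Theta_I\,\mu|_I$ over cylinders $I$ of a common level. Choose $L_k$ large, and in particular greater than this level and than $L_{k-1}$. Obtain $\nu_{k+1}$ by replacing each term with the restriction to $I$ of the measure $\sigma$ for $\Theta_I$ and $L_k$.

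Cylinders of level at most $L_k$ keep their mass. By induction, $\nu_k(J)\le Cf(|J|)$ whenever $k\ge1$ and $J$ has level at least $L_0$. The supports are compact and nested, so a weak limit $\nu$ has mass $\Theta$ and is carried by $\limsup A_n$. A ball of radius $r\in(b^{-j-1},b^{-j}]$ meets at most four cylinders of level $j$. So for small $r$ its $\nu$-measure is at most $4Cb^\gamma f(r)$. The mass distribution principle gives $\cH^f(\limsup A_n)\gg\Theta$, and $\Theta$ is arbitrary.
\done

\subsection{Counting descendants}

We write $H$ for Shannon entropy and $\MI$ for mutual information. The three results below are proved in \S\ref{count}. In all of them $u$ is a unitary divisor of $b$.

\begin{theorem}\label{up}
Uniformly in $y\in R_u$ and in functions $P_j:\{0,\dots,b-1\}\to[0,\infty)$,
$$
\sum_{y+\sum_{j<n}d_jb^j\equiv0\ (\mathrm{mod}\ u^n)}\ \prod_{j<n}P_j(d_j)\ \le\ e^{o(n)}\prod_{j<n}\max\Big\{\max_dP_j(d),\ \frac1u\sum_dP_j(d)\Big\}.
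$$
In particular, $y$ has at most $\max\{1,\#D/u\}^ne^{o(n)}$ descendants of generation $n$.
\end{theorem}

This is a $u$-adic counterpart of Shmerkin's Frostman bound for real self-similar measures \cite{Sh}; see also Jordan and Rapaport \cite{JR}. We need the weights to vary with $j$, so we give a direct proof. It follows the entropy strategy of Hochman \cite{Ho}, and borrows from \cite{Sh} the idea of studying an extremal configuration.

Now let $U$ be a branching set made of classes modulo $u^l$. Call $k\ge l$ {\em suitable} if every $y\in U$ has at least two descendants of generation $k$ in $U$. Multiples of a suitable $k$ are suitable. The {\em random descent with step $k$} is the Markov chain that moves from $y\in U$ to one of these descendants, chosen uniformly.

\begin{theorem}\label{low}
For each $\epsilon>0$ there is a suitable $k$ such that every $y\in U$ has at least $(\#D/u)^ke^{-\epsilon k}$ descendants of generation $k$ in $U$.
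\end{theorem}

\begin{lemma}\label{equi}
Let $L$ be a multiple of a suitable $k$. Write the state of the random descent after $jL$ generations as $e_j+u^lz_j$, where $e_j\in\{0,\dots,u^l-1\}$ and $z_j\in R_u$. Then, uniformly in the initial distribution,
$$
\frac1n\sum_{j<n}\Big(L\log u-H\big(z_j\bmod u^L\mid e_j\big)\Big)\to0\qquad(n\to\infty).
$$
\end{lemma}

\section{Proof of Theorems \ref{t1} and \ref{t2}: the convergence part}\label{conv}

If $x\in t^{-n}\Z$ is within $b^{-M}$ of $K$, we can write
\begin{equation}\label{expn}
x=\sum_{i=1}^Mx_ib^{-i}+b^{-M}y_M,\qquad x_i\in D,\quad y_M\in[-1,2].
\end{equation}
Define the {\em tails} by $y_{i-1}:=(y_i+x_i)/b$, so that $y_0=x$. As $y_i-b^ix$ is an integer,
$$
y_i\in q_i^{-1}\Z,\qquad\text{where}\quad q_i:=t^n/\gcd(t^n,b^i)=b^{n(\theta-g(i/n))}.
$$
The integer $q_i$ is coprime to $u(i/n)$. Hence $y_i$ is a child of $y_{i+1}$ modulo $u(i/n)$.

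There are at most $4q_M$ choices for $y_M$. We apply Theorem \ref{up} on each of the boundedly many ranges where $u(i/n)$ is constant. For $0\le i\le M=O(n)$ this gives
\begin{equation}\label{tails}
\#\{\text{possible values of }y_i\}\le b^{\,n(F(M/n)-h(i/n))+o(n)}.
\end{equation}
Taking $i=0$ and $M=\lceil\alpha_+n\rceil$ bounds $\#(K\cap t^{-n}\Z)$. Taking $M=\lfloor\lambda'n\rfloor$ with $\lambda'<\lambda$ shows that, for large $n$,
\begin{equation}\label{balls}
\#\{x\in t^{-n}\Z:B(x,\psi(n))\cap K\ne\emptyset\}\le b^{\,nF(\lambda')+o(n)}.
\end{equation}
These balls have radius at most $b^{-\lambda'n}$. So the dimension is at most $s(\lambda')$, and we let $\lambda'\to\lambda$.

For Theorem \ref{t1}, let $B$ be an open interval meeting $K$ and let $I$ be a largest cylinder inside $B$. Then $B$ meets at most two cylinders of the previous level, for otherwise it would contain one. Hence $|I|\asymp\mu(B)^{1/\gamma}$, and $B\cap K$ is covered by two sets of diameter at most $b|I|$. Since $f(br)\ll f(r)$, convergence of $\Sigma$ gives $\cH^f(\limsup A_n)=0$. This argument applies to every $\psi$.
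\done

\section{Proof of Theorems \ref{t1} and \ref{t2}: the divergent part}

\subsection{Fractions near a cylinder}

\begin{lemma}\label{local}
Let $\lambda$ be admissible, with $s:=s(\lambda)>0$.
\begin{enumerate}[\rm(a)]
\item There is a $\xi_0\in(0,\lambda]$ such that $h>sg$ on $(0,\xi_0]$, and $\gamma\max\{\theta-x,0\}<s(\lambda-x)$ for $g(\xi_0)\le x<\lambda$.
\item For each $\delta>0$ there is a $c>0$ with the following property. For large $n$ and $\delta n\le j\le(\lambda-\delta)n$, at most $b^{s(\lambda n-j)-cn}$ points of $t^{-n}\Z$ lie within $b^{-(\lambda-c)n}$ of any given cylinder of level $j$.
\end{enumerate}
\end{lemma}

\pf (a) Note that $s<\gamma$. If $\lambda\ge\alpha_+$, take $\xi_0=\lambda$, so that $g(\xi_0)=\theta$. By concavity, $h(\xi)\ge s\xi\ge sg(\xi)$. The first inequality is strict for $\xi\le\alpha_-$ and the second for $\xi>\alpha_-$.

If $\lambda<\beta$, take $\xi_0=(1-s)\lambda=(2-\gamma)\lambda-\theta$. By \eqref{adm} and concavity, $(1-s)g(\xi)>(1-\gamma)\xi$ on $(0,\xi_0]$. Hence $h(\xi)=g(\xi)-(1-\gamma)\xi>sg(\xi)$ there. The concave function $s(\lambda-x)-\gamma\max\{\theta-x,0\}$ vanishes at $(1-\gamma)\lambda$ and at $\lambda$, and is positive at the intermediate point $\theta$. As $g(\xi_0)>(1-\gamma)\lambda$, the second claim follows.

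(b) Take $c<\min\{\delta,\lambda-\theta\}$ and $M=\lfloor(\lambda-c)n\rfloor$. The points in question have the form \eqref{expn} and lie in an interval of length $3b^{-j}$.

Suppose that $j=ng(\xi)$ with $\xi\le\xi_0$; then $\xi\ge\delta$. Let $i=\min\{\lfloor\xi n\rfloor,M\}$. Points with the same tail $y_i$ differ by an element of $t^{-n}\Z\cap b^{-i}\Z=b^{-ng(i/n)}\Z$, so each tail occurs at most four times. By \eqref{tails}, the number of points is at most
$$
b^{\,s(\lambda n-j)-n(h(\xi)-sg(\xi))+O(c)n}.
$$
If instead $j\ge ng(\xi_0)$, cover the cylinder by $O(b^{\gamma\max\{\theta n-j,0\}})$ intervals of length $t^{-n}$. Each accounts for $O(1)$ points. The inequalities in (a) hold with a uniform gap on the relevant compact ranges, so a small $c$ will do.
\done

\subsection{Proof of Theorem \ref{t2}: the lower bounds}

Assume (B), and let $\lambda$ be admissible. We may suppose that $s:=s(\lambda)>0$. Fix $s'\in(0,s)$, then a small $\delta>0$, then a much smaller $\epsilon>0$. Constants in $\ll$ may depend on these, but not on $L$ or $n$ below.

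Let $U$ be given by (B), made of classes modulo $u_*^l$. For a unitary divisor $u$ of $u_*$ put $U_u:=U+u^lR_u$. By the Chinese remainder theorem, each point of $U_u$ is congruent to an integer in $U$ modulo any given power of $u$. So $U_u$ is a branching set modulo $u$. Choose one $k$ for which Theorem \ref{low} holds for all the $U_u$.

\step1 {\em A random fraction.} Given $L$, take a very large $N$ with $\psi(N)>b^{-(\lambda+\epsilon)N}$. Let $n\le N$ be the largest integer for which all the $\alpha_pn$ are multiples of $k$. We choose $M$ and $y_M$ as follows.
\begin{itemize}
\item If $\lambda\ge\alpha_+$, let $M=\beta n$, and let $y_M$ be $0$ or $1$ as in (B).
\item If $\lambda<\beta$, let $M$ be the least multiple of $k$ above $(\lambda+2\epsilon)n$. Choose $y_M$ uniformly in $q_M^{-1}\Z\cap[0,1)\cap U_{u(M/n)}$. This set has $\gg q_M$ elements, because $q_M$ is large and coprime to $u(M/n)$.
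\end{itemize}
For $i=M-k,M-2k,\dots,0$, obtain $y_i$ from $y_{i+k}$ by one step of the random descent in $U_{u(i/n)}$. Put $x:=y_0$; it has the form \eqref{expn}.

We claim that $x\in t^{-n}\Z$. If $\alpha_pn\le M$, the tail $y_{\alpha_pn}$ is $p$-integral, so $v_p(x)\ge-nv_p(t)$. For the other primes the same bound follows from $q_Mb^Mx\in\Z$.

Distinct outcomes give distinct $x$. By Theorem \ref{low}, each has probability at most
\begin{equation}\label{atom}
b^{-s\lambda n+O(\epsilon)n}.
\end{equation}
In the first case $x\in K$, its further digits being all $0$ or all $b-1$. That case needs nothing about $\psi$, so it proves $\#(K\cap t^{-N}\Z)\ge b^{\kappa N-o(N)}$ for all $N$. (If $\kappa=0$ this bound is trivial.)

\step2 {\em The leading digits.} We arrange that the first $L$ digits of $x$ are independent and uniform on $D$, and that, for $L\le j\le\delta n$,
\begin{equation}\label{lead}
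\text{each string of first $j$ digits has probability}\ \ll b^{-(s-O(\epsilon))j}.
\end{equation}
If $\alpha_->0$ this is already so, since the first $\alpha_-n$ digits are chosen with modulus $1$.

Suppose that $\alpha_-=0$. Put $u=u(0)$, and let $L'$ be the least multiple of $k$ with $L'\ge L+k$. Apply Lemma \ref{equi}, with $L'$ in place of $L$, to the last part of the descent. It gives a place $i_0$, which is a positive multiple of $L'$ bounded independently of $n$, and an integer $e\in U_u$ such that
$$
\Pr\big(y_{i_0}\equiv r\ (\mathrm{mod}\ u^{L'})\big)\ge\tfrac12u^{-L'-l}\qquad\text{whenever }r\equiv e\pmod{u^l}.
$$
Fix $w_0\in D^{(k)}$ with $u^l\mid e+w_0$, and change the construction as follows. Choose $w$ uniformly in $w_0+b^kD^{(L'-k)}$. Run the descent as far as $y_{i_0}$, conditioned on $y_{i_0}+w\equiv0\pmod{u^{L'}}$. Put $x:=(y_{i_0}+w)/b^{L'}$.

Then $x\in R_u$, and $x\in t^{-n}\Z$ because $L'\le i_0$. Its first $L$ digits are uniform, which also gives \eqref{lead} for $j\le L'$. The probability of an outcome is $\ll(u/\#D)^{L'}$ times the unconditioned probability of its descent to $y_{i_0}$. In particular \eqref{atom} still holds.

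For $L'\le j\le\delta n$, let $i\ge L'$ be the largest multiple of $k$ with $(b/u)^i<b^j$. Two outcomes with the same ancestor $i$ generations back differ by an element of $b^{-i}\Z\cap R_u=(b/u)^{-i}\Z$. So they cannot share their first $j$ digits. Summing over the ancestor, we see that a given string has probability $\ll(u/\#D)^ie^{\epsilon i}$. Lemma \ref{local}(a), for small $\xi$, gives $\#D/u>(b/u)^s$. This proves \eqref{lead}.

\step3 {\em The measure.} Let $M'=\lceil(\lambda+\epsilon)N\rceil$, and let $I(x)$ be the cylinder given by the first $M'$ digits of $x$. Then $I(x)\subset A_N$. Put $P:=\E\,\mu_{I(x)}$, and let $J$ be a cylinder of level $j\ge L$.

For $j\le\delta n$, the mass $P(J)$ is bounded by \eqref{lead}. For $\delta n\le j\le(\lambda-\delta)n$, Lemma \ref{local}(b) and \eqref{atom} give $P(J)\le b^{-sj+O(\epsilon)n}$. For larger $j$ only one $x$ contributes, since $\lambda-\delta>\theta$. Then
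$$
P(J)\le b^{-s\lambda n+O(\epsilon)n}\min\{1,b^{-\gamma(j-M')}\}\le b^{-sj+O(\epsilon)n}.
$$
In every case $P(J)\ll|J|^{s''}$ for a fixed $s''>s'$. So for large $L$ the measure $\sigma=\Theta P$ meets the requirements of Lemma \ref{trans}, with $f(r)=r^{s'}$ and $C=1$. The dimension is therefore at least $s'$.
\done

\subsection{Proof of Theorem \ref{t1}: the divergent part}

Suppose that $\Sigma=\infty$. If $s>s(\lambda)$, then \eqref{balls} would make $\Sigma$ converge. If $s<s(\lambda)$, then Theorem \ref{t2} gives infinite measure. So we may assume that $s=s(\lambda)$. Fix $0<\delta<\alpha_-/2$ so small that
\begin{equation}\label{del}
(\lambda-\delta)^2>\theta(\lambda+2\delta).
\end{equation}
We consider only large $n$. Then $\psi(n)\le b^{-(\lambda-\delta)n}$, and the balls $B(x,\psi(n))$ with $x\in t^{-n}\Z$ are disjoint.

\step1 {\em Reduction to a family of cylinders.} Put $m_n=\lfloor\alpha_-n\rfloor$. Each ball $B=B(x,\psi(n))$ meets at most two cylinders $I_0$ of level $m_n$. For each of these, let $I$ be the leftmost of the largest cylinders in $B\cap I_0$. Let $\mathcal I_n$ be the family of pairs $(x,I)$ so obtained.

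As in \S\ref{conv}, $\sum_{\mathcal I_n}f(|I|)$ is comparable to the $n$th term of $\Sigma$. Since $b^{m_n}\mid t^n$, the family is invariant under the translations that change the first $m_n$ digits of $I$. Also
$$
\#\mathcal I_n\le b^{s\lambda n+o(n)},\qquad f(|I|)\le b^{-s\lambda n+o(n)}.
$$

We now thin the families while keeping the series divergent. First discard the pairs in which $I$ has level above $(\lambda+\delta)n$. They contribute a convergent series.

Next fix $k$ so large that $d\,b^{-m_n}\notin t^{-(n-k)}\Z$ for all $n$ and all $0<|d|<b$. This is possible on considering a prime with $\alpha_p=\alpha_-$. Discard the pairs with $x\in t^{-(n-k)}\Z$. Of the $\#D$ pairs that differ only in digit $m_n$, at most one is lost. What remains is invariant under changes of the first $m_{n-k}$ digits.

Finally restrict $n$ to a class modulo $k$ along which the series diverges. Different $n$ now have different centres $x$.

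\step2 {\em The measure.} Put $\sigma_n:=\sum_{\mathcal I_n}f(|I|)\mu_I$. Given $\Theta$ and $L$, take $n_0$ large. By divergence there is a finite sum $\sigma=\sum_{n\ge n_0}a_n\sigma_n$, with $0\le a_n\le1$, of total mass $\Theta$. By invariance, $\sigma_n$ is proportional to $\mu$ on the cylinders of level at most $m_{n-k}$. Hence $\sigma(J)=\Theta\mu(J)$ up to level $L$.

Let $J$ have level $j\ge L$. We divide the indices $n$ into four ranges.
\begin{enumerate}[(i)]
\item $j\le\delta n$. These contribute at most $\Theta\mu(J)\le f(|J|)$ to $\sigma(J)$, if $L$ is large.
\item $\delta n<j\le(\lambda-\delta)n$. By Lemma \ref{local}(b), $\sigma_n(J)\le b^{-sj-cn+o(n)}\le b^{-cn/2}f(|J|)$. The total is at most $f(|J|)$.
\item $(\lambda-\delta)n<j\le(\lambda+2\delta)n$. All the centres involved lie in $t^{-\lfloor j/(\lambda-\delta)\rfloor}\Z$, and are within $b^{-j(\lambda-\delta)/(\lambda+2\delta)}$ of $J$. By \eqref{del} there is at most one such centre, so at most two pairs contribute. Each contributes at most $f(|J|)$, by the monotonicity of $f(r)$ if $I\subset J$, and of $r^{-\gamma}f(r)$ if $J\subset I$.
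\item $j>(\lambda+2\delta)n$. There are $O(j)$ such $n$. For each, $J$ lies in at most one $I$, whose level is at most $j(\lambda+\delta)/(\lambda+2\delta)$. As $s<\gamma$, its contribution $f(|I|)(|J|/|I|)^\gamma$ is at most $b^{-c'j}f(|J|)$ for some $c'>0$. The total is at most $f(|J|)$.
\end{enumerate}
Thus $\sigma(J)\le5f(|J|)$, and Lemma \ref{trans} gives infinite measure.

It remains to treat $\lambda\le\theta$ when every exponent above $\theta$ is admissible. Apply Theorem \ref{t2} to $\min\{\psi(n),b^{-\lambda'n}\}$ and let $\lambda'\downarrow\theta$. The dimension is $\gamma$, so the measure is infinite, and $\Sigma=\infty$ by \S\ref{conv}.
\done

\section{Proof of the counting theorems}\label{count}

\subsection{Proof of Theorem \ref{up}}

By homogeneity we may assume that $P_j\le1$ and $\sum_dP_j(d)\le u$. Each $P_j$ is then a convex combination of indicator functions of sets with at most $u$ elements. So let $Q_n$ be the largest number of solutions of the congruence with $d_j\in S_j$, taken over all $y$ and all digit sets with $\#S_j\le u$. Clearly $Q_{n+m}\le Q_nQ_m$, so
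$$
\Delta:=\lim_n\tfrac1n\log Q_n=\inf_n\tfrac1n\log Q_n\ge0 .
$$
We must show that $\Delta=0$. We use induction on the number of prime factors of $u$, the case $u=1$ being trivial. Suppose that $\Delta>0$, and fix an integer $C$ with $u^{C-1}\ge b$. For an integer $X$, let $X_l$ be its least non-negative residue modulo $u^l$.

\step1 {\em Choosing a block.} Let $m\to\infty$ and $n=C^{2m}$. Take a uniformly random solution from a set of $Q_n$ solutions. Cut it into consecutive blocks of length $C^i$, and let $nG_i$ be the sum of their entropies. The numbers $G_i$ lie in $[0,\log b]$ and are non-increasing. So $G_i-G_{i+1}\le(\log b)/m$ for some $m\le i<2m$. Put $k=C^i$ and $T=Ck$.

For a block of length $T$, relabel its digits as $d_0,\dots,d_{T-1}$ and put
$$
W(l):=\sum_{j<l}d_jb^j,\qquad Z:=W(T),\qquad A:=W(k),\qquad Y:=Z-A .
$$
The mean of $\MI(A;Y)$ over the blocks is at most $T(G_i-G_{i+1})=o(k)$. The earlier blocks determine $Z_T$. So by the chain rule the mean of $H(Z\mid Z_T)$ is at least $\Delta T$. On the other hand $H(Z\mid Z_T)\le\log Q_T=\Delta T+o(k)$ for every block. We can therefore fix a block with
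$$
\MI(A;Y)=o(k),\qquad H(Z\mid Z_T)=\Delta T+o(k).
$$
For $l\le T$ we have
$$
H(Z\mid Z_T)-\log Q_{T-l}\ \le\ H(W(l)\mid Z_T)\ \le\ H(W(l)\mid Z_l)\ \le\ \log Q_l .
$$
Hence, uniformly in $l$,
\begin{equation}\label{R}
R(l):=H(W(l)\mid Z_l)=H(W(l))-H(Z_l)=\Delta l+o(k).
\end{equation}
Since $Z_k=A_k$, the case $l=k$ also gives
$$
H(A\mid A_k)=\Delta k+o(k),\qquad \MI(A;Z_T\mid Z_k)=o(k).
$$

\step2 {\em Invariance at many scales.} Fix $L$. For $k\le l\le T-L$, put $\cC_l:=(A_l,Y_l)$, and define elements of $\Z/u^L\Z$ by
$$
a:=(A_{l+L}-A_l)/u^l,\qquad y:=(Y_{l+L}-Y_l)/u^l,\qquad z:=a+y .
$$
Given $\cC_l$, each of $z$ and $Z_{l+L}$ determines the other. The chain rule gives
\begin{align*}
\sum_l\MI(a;y\mid\cC_l)&\le\sum_l\MI(A;Y_{l+L}\mid Y_l)\le L\,\MI(A;Y)=o(k),\\
\sum_l\MI(a;z\mid\cC_l)&\le\sum_l\MI(A;Z_{l+L}\mid Z_l)\le L\,\MI(A;Z_T\mid Z_k)=o(k).
\end{align*}
Since $A<b^k\le u^{T-L+1}$, it also gives
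$$
\sum_lH(a\bmod u\mid\cC_l)\ge\sum_lH(A_{l+1}\mid A_l,Y)=H(A\mid A_k,Y)\ge\Delta k-o(k).
$$
Choose $l$ uniformly and then a random value of $\cC_l$. Let primes denote quantities conditional on these choices. For large $m$, with probability at least $c:=\Delta/(3C\log u)$, we have
\begin{equation}\label{good}
H'(a\bmod u)\ge\Delta/(2C),\qquad \MI'(a;y)=o(1),\qquad\MI'(a;z)=o(1).
\end{equation}
Note that $c$ does not depend on $L$.

Consider any limit, as $m\to\infty$, of laws of $(a,y)$ satisfying \eqref{good}. In the limit $a$ is independent of $y$ and of $z=a+y$. So the law of $z$ is invariant under differences of values of $a$. One such difference $d$ is non-zero modulo $u$. Choose a prime $p$ such that $u_p:=p^{v_p(u)}$ does not divide $d$, and put $u'=u/u_p$. Then $(u')^Ld$ has order greater than $u_p^{L-1}$ and vanishes modulo $(u')^L$. Hence, in the limit, $H(z\mid z\bmod(u')^L)>(L-1)\log u_p$.

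By compactness, for large $m$ the conditions \eqref{good} imply that, for some prime $p\mid u$,
\begin{equation}\label{sat}
H'\big(z\mid z\bmod(u')^L\big)\ge(L-1)\log u_p .
\end{equation}

\step3 {\em The contradiction.} Put $V=(d_l,\dots,d_{l+L-1})$ and $r:=H'(V\mid W(l))-H'(z)$. Since $W(l)$ determines $\cC_l$, which determines $Z_l$,
$$
R(l+L)-R(l)=H(V\mid W(l))-H(Z_{l+L}\mid Z_l)\le H(V\mid W(l))-H(z\mid\cC_l).
$$
Averaging over $l$ and using \eqref{R}, we get $\E\,r\ge\Delta L-o(1)$.

For any unitary divisor $u'$ of $u$, the pair $(W(l),\,z\bmod(u')^L)$ determines $\sum_{j<L}d_{l+j}b^j$ modulo $(u')^L$. With $u'=u$ this shows that $r\le\log Q_L$ always. With $u'=u/u_p$, the induction hypothesis leaves at most $u_p^Le^{o(L)}$ values for $V$. So if \eqref{sat} holds, then
$$
r\le L\log u_p+o(L)-H'\big(z\mid z\bmod(u')^L\big)\le o(L).
$$
Letting $m\to\infty$, we obtain $\Delta L\le(1-c)\log Q_L+o(L)$. Letting $L\to\infty$ gives $\Delta\le(1-c)\Delta$, which is absurd.
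\done

\subsection{Proof of Lemma \ref{equi}}

Theorem \ref{low} and Lemma \ref{equi} are trivial for $u=1$, so let $u>1$. Take a suitable $k$, and put $q=u^k$, $B=b^k$ and $E=U\cap\{0,\dots,u^l-1\}$.

An {\em arrow} from $e\in E$ to $e'\in E$ is a triple $a=(e,w,e')$ with $w\in D^{(k)}$ and $u^l\mid e+w$. Its {\em label} is the integer $\ell(a):=(e+w-Be')/u^l$. For $y=e+u^lz$ we have
$$
(y+w)/B=e'+u^l(z+\ell(a))/B .
$$
So the descendants of $y$ of generation $k$ in $U$ correspond to the arrows from $e$ with $\ell(a)\equiv-z\pmod q$. In particular, each class modulo $q$ contains the labels of at least two arrows from $e$.

Call a path of arrows $a_0,\dots,a_{n-1}$ from $e$ {\em feasible for $z$} if $z+\sum\ell(a_j)B^j\equiv0\pmod{q^n}$. Such a path is determined by $y$ and the word that it spells, and it ends at a descendant of $y$ in $U$.

Suppose that $p_j$ are weights on the arrows with $0\le p_j\le1$ and $\sum_{a\text{ from }e}p_j(a)\le q$ for every $e$. We claim that, uniformly,
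\begin{equation}\label{paths}
\sum_{\text{feasible paths}}\ \prod_{j<n}p_j(a_j)\le e^{o(n)}.
\end{equation}
To see this, group the steps into blocks of $m$. In each block, give a word the largest weight of a path that spells it. These weights are at most $1$, and their sum is at most $\#E\,q^m$. Theorem \ref{up}, for the base $B^m$ and its divisor $q^m$, bounds the left side of \eqref{paths} by $q^m(\#E)^{n/m}e^{o(n)}$. As $m$ is arbitrary, the claim follows.

For a probability vector $\rho$ on $\Z/q\Z$, put $\eta=1/(10q)$ and
$$
\omega_\rho(c):=1-\eta+\eta q\rho(c)\in[0.9,\,1.1].
$$
Then $\sum_c\omega_\rho(c)=q$, and by concavity of the logarithm
\begin{equation}\label{test}
\sum_c\rho(c)\log\omega_\rho(c)\ge\eta\,(\log q-H(\rho)).
\end{equation}

To prove the lemma, use the arrows defined with $L$ in place of $k$. The first $L$ generations of the descent from $e+u^lz$ depend only on $e$ and on $z$ modulo $q$. So an arrow $a$ from $e$ with $\ell(a)\equiv-z$ is followed with a probability $\pi(a)\le\frac12$ that depends only on $a$. These probabilities sum to $1$ over the arrows from $e$ in each class.

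Let $\rho_{j,e}$ be the law of $z_j\bmod q$ given $e_j=e$. The weights $p_j(a)=\pi(a)\,\omega_{\rho_{j,e}}(-\ell(a))$, for $a$ from $e$, are allowed in \eqref{paths}. Hence
$$
\E\prod_{j<n}\omega_{\rho_{j,e_j}}(z_j)\le e^{o(n)}.
$$
Jensen's inequality and \eqref{test} complete the proof.
\done

\subsection{Proof of Theorem \ref{low}}

We first prove the bound on average over $y$. To do so, we steer a random path so that the $z$ for which it is feasible is exactly uniform, and then show that the steering costs almost no entropy. Lemma \ref{equi} then removes the average.

\step1 {\em A steered path.} Fix a large suitable $k$ and keep the notation above. Let $n_e(r)\ge2$ count the arrows from $e$ with label congruent to $r$ modulo $q$. Put
$$
n_e:=\sum_rn_e(r),\qquad\pi_e(r):=n_e(r)/n_e,\qquad\delta:=1/(10\max_en_e).
$$
Then $n_e\ge2q$. Also $n_e\ge(\#D)^{k-l}$, because the condition $u^l\mid e+w$ involves only $l$ digits of $w$.

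To a path attach digits $v_j\in\{0,\dots,q-1\}$ and carries $c_j\in R_u$ by
$$
c_0=0,\qquad v_j\equiv c_j+\ell(a_j)\pmod q,\qquad c_{j+1}=(c_j+\ell(a_j)-v_j)/B .
$$
The map $v\mapsto-\sum_{j<n}v_jB^j$ is a bijection onto $\Z/q^n\Z$. A path has digits $v$ exactly when it is feasible for the corresponding $z$.

We define a random path from a given $e_0$ inductively. Suppose it has reached the vertex $e_j=e$. Let $\rho_j$ be the law of $c_j\bmod q$ given $\mathcal F_j:=(e_j,v_0,\dots,v_{j-1})$; for impossible values of $\mathcal F_j$ take it to be uniform. Put
$$
\Pi_j(v\mid c):=\begin{cases}\pi_e(v-c)+1/q-(\rho_j*\pi_e)(v)&\text{if }\max_c|\rho_j(c)-1/q|\le\delta,\\ 1/q&\text{otherwise.}\end{cases}
$$
Choose $v_j$ with law $\Pi_j(\cdot\mid c_j)$. Then choose $a_j$ uniformly among the arrows from $e$ with label congruent to $v_j-c_j$.

In the first case the correction to $\pi_e$ is at most $\delta$ in absolute value. So $\Pi_j$ is a probability kernel, and each arrow has probability at most $1.1/n_e$. In both cases:
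\begin{itemize}
\item each arrow has probability at most $0.55/q$;
\item $\sum_c\Pi_j(v\mid c)\ge0.95$ for every $v$;
\item $v_j$ is uniform given $\mathcal F_j$, so that $v=(v_0,\dots,v_{n-1})$ is uniform.
\end{itemize}

\step2 {\em The second case is rare.} Put
$$
\omega_j:=\omega_{\rho_j},\qquad \zeta_j:=\sum_c\omega_j(c)\,\Pi_j(v_j\mid c)\ge0.85 .
$$
Since $v_j$ is uniform given $\mathcal F_j$, we have $\E\,\zeta_j=1$. Hence $\E\log\zeta_j\le0$.

Fix $v$. For an arrow $a$ from $e$, put $c=v_j-\ell(a)$ and
$$
p_j(a):=q\cdot\frac{\Pi_j(v_j\mid c)}{n_e(\ell(a))}\cdot\frac{\omega_j(c)}{\zeta_j},
$$
where everything is evaluated at $\mathcal F_j=(e,v_0,\dots,v_{j-1})$. Then $p_j\le0.55\cdot1.1/0.85<1$ and $\sum_{a\text{ from }e}p_j(a)=q$. As $v$ has probability $q^{-n}$, the sum in \eqref{paths} equals $\E\big[\prod_j\omega_j(c_j)/\zeta_j\,\big|\,v\big]$. Jensen's inequality and \eqref{test} now give
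$$
\eta\sum_{j<n}\E\big(\log q-H(\rho_j)\big)\le\sum_{j<n}\E\log\omega_j(c_j)\le o(n).
$$
So the expected number of steps in the second case is $o(n)$. The entropy of the path is therefore at least $(n-o(n))\log((\#D)^{k-l}/1.1)$. Conditioning on $v$ lowers it by $n\log q$.

Take $k$ large, then $n$ large, and put $k'=kn$. Let $\mathcal N(y)$ be the number of descendants of $y$ of generation $k'$ in $U$. The conditional entropy is at most the mean logarithm of the number of feasible paths. So, for every $e\in E$,
\begin{equation}\label{mean}
u^{-k'}\sum_{z\bmod u^{k'}}\log\mathcal N(e+u^lz)\ge k'\big(\log(\#D/u)-\epsilon/2\big).
\end{equation}

\step3 {\em Removing the average.} Run the random descent $y_0,y_1,\dots$ with step $k'$ from any $y_0\in U$. Its first $m$ steps have entropy $\sum_{j<m}\E\log\mathcal N(y_j)$. Apply Lemma \ref{equi} with $L=k'$, Pinsker's inequality and \eqref{mean}. For large $m$, uniformly in $y_0$, this entropy is at least $mk'(\log(\#D/u)-\epsilon)$. Distinct paths end at distinct descendants, so $mk'$ has the required property.
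\done

\section{Concluding remarks}

\subsection{Explicit examples}

For $b=6$ and $t=12$ we have $\alpha_-=1$ and $\alpha_+=2$, and Corollary \ref{c2} gives \eqref{ex}. The obstacle singled out in \cite{LVW} is the number of $w\in D^{(n)}$ such that $3^n$ divides $w$ or $w+1$. By Theorems \ref{up} and \ref{low}, together with the branching sets of \S\ref{one}, this number is at most $e^{o(n)}$ if $\#D\le3$, and equals $(5/3)^{n+o(n)}$ if $\#D=5$. If $\#D=4$ it is at most $(4/3)^{n+o(n)}$, with equality under (B). We have not decided (B) for the four-digit sets not covered by \cite{LVW}.

Now let $K$ be the set of decimals that omit one given digit, and take $t=2$. Then $K$ contains $(9/5)^{n+o(n)}$ fractions $a/2^n$. Here $g(x)=\theta x$ on $[0,1]$, and solving \eqref{adm} gives
$$
\dim(W_2(\tau)\cap K)=\max\Big\{\frac1\tau+\log_{10}9-1,\ \frac{\log(9/5)}{\tau\log2}\Big\}\qquad(\tau\ge1.12).
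$$

\subsection{What remains open}\label{open}

One would like a formula for all $D$ and all $\psi$, and our results fall short of this.

Condition (B) cannot simply be dropped. For $b=6$, $t=12$ and $D=\{0,1,4,5\}$, it is shown in \cite{LVW} that the dimension is $\log_64/\lambda$ for large $\lambda$, whereas $\kappa=\log_6(16/3)$. We do not know the dimension in general when (B) fails.

At exponents that are not admissible we have only the upper bound. When one digit is missing, these exponents form the range $1\le\tau\le\tau_0$ of Corollary \ref{c2}, and we expect the same formula to hold throughout it. Our counts also carry a factor $e^{o(n)}$, which is why the series $\Sigma$ is not given in closed form.

Finally, the case in which $t$ has a prime factor not dividing $b$ is not treated here. It includes dyadic approximation in the middle third Cantor set.

\end{document}
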